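\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fh{\mathfrak{h}}
\def\fj{\mathfrak{j}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fv{\mathfrak{v}}
\def\fw{\mathfrak{w}}
\def\fz{\mathfrak{z}}
\def\G{\Gamma}
\def\l{\lambda}
\def\RM{\mathbb{R}}
\def\QM{\mathbb{Q}}
\def\ZM{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{Locally homogeneous contact metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

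\begin{document}

\begin{abstract}
We study complete locally homogeneous contact metric manifolds of finite
volume, in all dimensions and with no integrability assumption. We prove
that the Reeb flow is periodic, or unipotent, or the geodesic flow of a
negatively curved locally symmetric space. In particular, such a manifold is
never irregular if it is K--contact. On a compact manifold the unipotent
flows are linear along a foliation by tori, and we characterize their
universal covers: they are exactly the contact manifolds built from a
nilpotent Lie algebra whose center is an arithmetic prehomogeneous vector
space of a certain kind. In dimension five this leaves exactly five models
with non--periodic Reeb flow.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Boothby and Wang \cite{bw}, a contact form on a compact
manifold with a transitive group of automorphisms is a connection on a circle
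bundle. Belgun, Moroianu and Semmelmann \cite{bms} showed that for Sasakian
manifolds a transitive isometry group is enough. Many familiar contact metric
manifolds, however, are only {\it locally} homogeneous. The unit tangent
bundles of flat tori and of hyperbolic manifolds are examples, and their Reeb
flows are far from being circle actions.

The purpose of this article is to find what replaces the Boothby--Wang
theorem for locally homogeneous manifolds. We make no assumption on the
dimension, on the isotropy group, on the topology or on the integrability of
the structure, and the Reeb field need not be Killing.

The Reeb flow of such a manifold is given by right translations along an
element $E$ of the Lie algebra $\g$ of local infinitesimal automorphisms. A
priori $\ad E$ could have an elliptic, a hyperbolic and a nilpotent part at
the same time. In Section 3 we show that finiteness of the volume prevents
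this: unless $\g$ is semisimple, $\ad E$ can be taken nilpotent.

Section 4 treats K--contact manifolds. We prove that their Reeb flow is
periodic and describe its space of orbits. As a consequence, an irregular
Sasakian manifold is not even locally homogeneous as a Riemannian manifold.
In Section 5 we obtain our first main result, Theorem \ref{tri}: there are
exactly three types of manifolds, which we call periodic, hyperbolic and
parabolic, and the hyperbolic ones come from unit tangent bundles of rank one
symmetric spaces.

The parabolic type is studied in Section 6. We construct a large family of
compact examples from nilpotent Lie algebras and prehomogeneous vector
spaces. Our second main result, Theorem \ref{par}, says that this
construction gives the universal cover of every compact parabolic manifold,
with its contact form. The last section makes the list explicit in dimensions
three and five.

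Several special cases were known before. Homogeneous contact metric manifolds
of dimension three were classified by Perrone \cite{pe}, and
five--dimensional contact Lie groups with cocompact lattices by Diatta and
Foreman \cite{df}. Homogeneous Sasakian manifolds of unimodular groups were
studied in \cite{ahk}, and Baues and Kamishima \cite{bk} proved periodicity
for compact aspherical locally homogeneous Sasakian manifolds. For trivial
isotropy, Proposition \ref{nil} below is a recent theorem of Garrone
\cite{ga}. Homogeneous flows which are assumed to be Anosov were studied by
Tomter \cite{to}.

\bigskip

\section{Manifolds with transitive local automorphisms}

Let $M$ be a connected manifold of dimension $2n+1\ge3$. A {\it contact
metric structure} on $M$ consists of a Riemannian metric $g$ and a unit
vector field $\xi$, with dual 1--form $\eta$, such that the endomorphism
corresponding to $\frac12d\eta$ kills $\xi$ and is a complex structure on
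$\xi^\perp$. Then $\eta$ is a contact form and $\xi$ is its Reeb field. The
metrics {\it associated} in this way to a given $\eta$ correspond to the
complex structures on $\ker\eta$ compatible with $d\eta$, and they all have
the same volume form. The structure is {\it K--contact} if $\xi$ is Killing.

\begin{ede} An {\em automorphism} is an isometry preserving $\eta$. The
manifold $M$ is {\em locally homogeneous} if any point can be mapped to any
other by an automorphism defined between neighborhoods of these points.
\end{ede}

Unless otherwise stated, $M$ is complete, locally homogeneous and of finite
volume. The metric is real analytic, and so is $\eta$, since
$\Delta\eta=4n\eta$. Local automorphisms of the universal cover $X$ therefore
extend to global ones. Thus $X=G/K$, where $G$ is the identity component of
$\Aut(X)$ and $K$ is the stabilizer of a base point $o$, a compact connected
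group. As $\Aut(X)$ has finitely many components, we may and do replace $M$
by a finite cover $\G\backslash X$ with $\G\subset G$. Then $\G$ is a lattice
in $G$, so $G$ is unimodular. We denote by $N$ the nilradical of $G$, and Lie
algebras by the corresponding gothic letters.

The pull--back of $\eta$ to $G$ is a left--invariant form $\l\in\g^*$. The
contact condition says that its stabilizer $\g_\l$, which is the kernel of
$\l([\cdot,\cdot])$, has the form
$$\g_\l=\fk\oplus\RM E,\qquad \l(\fk)=0,\quad\l(E)=1,\quad[E,\fk]=0.$$
Any such $E$ will be called a {\it Reeb element}. The Reeb flow is
$aK\mapsto a\exp(tE)K$. Up to isometries of the tangent spaces, its
differential is the map induced by $\exp(-t\ad E)$ on $\g/\fk$. Moving the
base point replaces $\l$ by a conjugate.

\begin{elem}\label{bas}
1. For $0\ne y\in\fk$, the map $\ad y$ is non--zero and semisimple with
imaginary eigenvalues. The form $\l$ does not vanish on any non--zero ideal.

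2. Let $\fa\subset\fn$ be an ideal of $\g$. The tangent space at $\l|_\fa$ to
the orbit $G\l|_\fa\subset\fa^*$ has annihilator $\fa\cap\g_\l$, and the cone
$\RM^+G\l|_\fa$ is open.

3. The field $\xi$ is Killing if and only if $\g$ has non--zero center. The
center is then spanned by a Reeb element.

4. If $G$ has a non--trivial compact connected normal subgroup, then the Reeb
flow is periodic.
\end{elem}

\begin{proof} 1. The group $K$ is compact, and $\fk$ contains no non--zero
ideal of $\g$ because the action is effective. An ideal on which $\l$
vanishes lies in $\g_\l\cap\ker\l=\fk$.

2. The first claim is the definition of $\g_\l$. The tangent space to the
cone thus has annihilator $\fa\cap\fk$, which is zero by 1.

3. If $\xi$ is Killing, it is a central element of $\g$. Conversely, the
center lies in $\g_\l$ and meets $\fk$ trivially, and right translation by a
central element is a left translation.

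4. Let $C$ be such a subgroup and $C'$ the identity component of the
stabilizer of $\l|_\fc$ in $C$. Since $\g$ is the sum of $\fc$ and its
centralizer, we have $\fc'\subset\g_\l$. The vector dual to $\l|_\fc\ne0$ for
an invariant scalar product lies in $\fc'$, so $\l(\fc')\ne0$. Hence $C'o$ is
a closed Reeb orbit in $X$. By homogeneity, all orbits are closed with the
same period.
\end{proof}

Here {\it periodic} means that the flow is the identity at some positive
time, so that $\xi$ is regular or quasi--regular in the terminology of
\cite{bms}.

We will use the following standard facts about a lattice $\G$ in a connected
Lie group $G$.

\smallskip
\noindent{\bf (L1)} (Auslander, Mostow, Wang; see \cite{mo2}, \cite{ge}.) If
$A$ is the product of the radical of $G$ with the compact factors of a Levi
subgroup, then $\G\cap A$ is a lattice in $A$. If $G$ has no non--trivial
compact connected normal subgroup, then $N$ is simply connected and
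$\G\cap N$ is a cocompact lattice in $N$. In that case $\log(\G\cap N)$ spans
a $\G$--invariant rational form of $\fn$, and a $\G$--invariant lattice in it
\cite[Ch.~II]{ra}.

\smallskip
\noindent{\bf (L2)} (Borel density; see \cite{da}, \cite[\S4.7]{wm}.) In a
real representation of $G$, the Zariski closure of $\G$ contains a normal
algebraic subgroup of the Zariski closure of $G$ with compact quotient. In
particular the two closures have the same unipotent radical.

\smallskip
\noindent{\bf (L3)} If $\G$ is cocompact and preserves a lattice in a
representation of $G$, then the $G$--orbit of every multiple of a rational
vector is closed. Indeed, the $\G$--orbit is closed and discrete, and $G$ is
the product of a compact set with $\G$.

\bigskip

\section{Unimodular groups}

The next lemma will be used three times. The idea of exploiting the
invariance of a Pfaffian comes from the theory of square integrable
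representations (cf. \cite{mw}, \cite{an}, \cite{dkt}).

\begin{elem}\label{pf} Let $\fa$ be a unimodular Lie algebra and let
$\ell\in\fa^*$ be a form whose stabilizer $\fb$ acts completely reducibly on
$\fa$. Then every $\fb$--invariant form which agrees with $\ell$ on $\fb$ is
conjugate to $\ell$ by an inner automorphism fixing $\fb$ pointwise.
\end{elem}

\begin{proof} These forms constitute an affine space $\mathcal A$. Let $\fc$
be the centralizer of $\fb$ and $C$ the corresponding connected group, which
acts on $\mathcal A$. For $\ell'\in\mathcal A$ the form
$\ell'([\cdot,\cdot])$ descends to $\fa/\fb$. Its Pfaffian $P(\ell')$ is a
polynomial on $\mathcal A$, and it is $C$--invariant because $C$ has
determinant one on $\fa/\fb$.

If $P(\ell')\ne0$, then $y\mapsto\ell'([y,\cdot])$ is a $\fb$--equivariant
surjection from $\fa$ to the annihilator of $\fb$. By complete reducibility
it maps $\fc$ onto the invariant part of this annihilator, which is the
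tangent space of $\mathcal A$. So the orbit $C\ell'$ is open. This applies to
$\ell$, and shows that $P$ is a non--zero constant. Therefore all orbits are
open, and there is only one.
\end{proof}

In particular, if $\fb'$ is a $\fb$--submodule of $\fa$ with
$\fb'\cap\fb=0$, then some conjugate of $\ell$ vanishes on $\fb'$: extend
$\ell|_\fb$ by zero on an invariant complement of $\fb$ containing $\fb'$.

\begin{epr}\label{nil} Either $\g$ is semisimple, or there is a Reeb element
$E$ such that $\ad E$ is nilpotent.
\end{epr}

\begin{proof} Let $E$ be a Reeb element. We first show that
$E\in\fk+[\g,\g]$. A linear form vanishing on $\fk+[\g,\g]$ defines a closed
invariant 1--form $\chi$ on $X$, and
$$\chi(\xi)\,\eta\wedge d\eta^n=\chi\wedge d\eta^n=
-d(\chi\wedge\eta\wedge d\eta^{n-1}).$$
Since $G$ is unimodular, invariant vector fields on $X$ are divergence free,
so invariant $2n$--forms are closed. Thus $\chi(\xi)=0$, as required.

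The Lie algebra $\ad(\fk+[\g,\g])$ is algebraic, being the sum of the Lie
algebra of a compact group and a derived algebra. The semisimple part of
$\ad E$ is therefore equal to $\ad S$ for some $S\in\g$. It is a polynomial
in $\ad E$ without constant term, so $S\in\g_\l$ and $[S,\fk]=0$. If
$\l(S)=0$, then $E-S$ is a Reeb element with nilpotent adjoint action.

Suppose that $\l(S)\ne0$. Then $\g_\l=\fk\oplus\RM S$ acts completely
reducibly on $\g$, by semisimple endomorphisms. If $\g$ has non--zero center
we conclude by Lemma \ref{bas}.3. Otherwise $\fn\cap\g_\l=0$. By Lemma
\ref{pf} a conjugate of $\l$, and hence $\l$ itself, vanishes on the ideal
$\fn$. So $\fn=0$ and $\g$ is semisimple.
\end{proof}

\bigskip

\section{K--contact manifolds}

\begin{ath}\label{kc} Let $M$ be a complete locally homogeneous K--contact
manifold of finite volume.
\begin{itemize}
\item The Reeb flow of $M$ is periodic.
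\item The space of Reeb orbits of $X$ is a symplectic product
$F\times\mathcal O$. Here $F$ is a unimodular solvable Lie group with a
left--invariant symplectic form, and $\mathcal O$ is a coadjoint orbit with
compact stabilizer of a semisimple adjoint group.
\end{itemize}
\end{ath}

\begin{proof} 1. Let $E$ be the central Reeb element. By Lemma \ref{bas}.4 we
may assume that $G$ has no compact connected normal subgroup, so that (L1)
gives a rational form of $\fn$. Let $\fa\subset\fn$ be the space of vectors
fixed by the normal subgroup provided by (L2). It is an ideal containing the
space $\fn^\G$ of $\G$--fixed vectors, and hence $E$, and $G$ preserves a
scalar product on it. By Lemma \ref{bas}.2, the orbit of $\l|_\fa$ is open in
the affine hyperplane $\{q\in\fa^*:q(E)=1\}$. It also lies on a sphere, so
$\dim\fa=1$. Thus $\RM E=\fn^\G$ is a rational line, and $\exp(tE)\in\G$ for
some $t>0$.

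2. Let $\g=\fs\ltimes\fr$ be a Levi decomposition invariant under $K$
\cite{mo1}. The submodule $[\fs,\fr]$ lies in $\fn$ and has no non--zero
$\fs$--fixed vector, whereas $\fn\cap\g_\l=\RM E$. Hence
$[\fs,\fr]\cap\g_\l=0$. By Lemma \ref{pf} we can move the base point so that
$\l([\fs,\fr])=0$.

Put $\ell:=\l|_\fr$ and $\nu:=\l|_\fs$. On the universal cover $R\rtimes S$
of $G$, the form $\l$ at the point $rs$ is now
$\ell(r^{-1}dr)+\nu(s^{-1}ds)$. Consequently $\g_\l=\fr_\ell\oplus\fs_\nu$,
and the space of Reeb orbits is the symplectic product
$R/R_\ell^0\times S/S_\nu^0$. All elements of $\fs_\nu\subset\fk\oplus\RM E$
are elliptic, so $\nu$ is elliptic and its stabilizer in the adjoint group is
compact and connected. Finally, choose a subspace $\ff\supset\fn$ of $\fr$
with $\ff+\fr_\ell=\fr$ and $\ff\cap\fr_\ell=\RM E$. It is an ideal of $\g$,
so $\ff/\RM E$ is unimodular, and the corresponding simply connected group
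$F$ acts simply transitively on $R/R_\ell^0$.
\end{proof}

Thus $M$ is a circle orbibundle over a locally homogeneous almost K\"ahler
orbifold. The splitting in the second statement is the geometric counterpart
of Anh's description of the unimodular groups with discrete series \cite{an}.

For Sasakian manifolds it suffices, as in \cite{bms}, to make an assumption
on the metric alone.

\begin{ecor} A complete Sasakian manifold of finite volume which is locally
homogeneous as a Riemannian manifold has periodic Reeb flow.
\end{ecor}

\begin{proof} If all Killing fields of the universal cover $X$ commute with
$\xi$, then Theorem \ref{kc} applies. Suppose that a Killing field $Y$ does
not, and let $J$ be the complex structure of the K\"ahler cone over $X$. Then
$\mathcal L_YJ$ is a non--zero parallel skew--symmetric endomorphism which
anticommutes with $J$. The cone over a complete manifold is flat or
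irreducible \cite{gal}. In the first case $\xi$ is a Hopf field on the round
sphere. In the second the cone is hyperk\"ahler, so $\xi$ belongs to an
algebra $\mathfrak{su}_2$ of Killing fields. In both cases its flow is
periodic.
\end{proof}

\bigskip

\section{The three types of Reeb flows}

\begin{ath}\label{tri} A complete locally homogeneous contact metric manifold
$M$ of finite volume is of exactly one of the following types.
\begin{itemize}
\item {\em Periodic type.} The Reeb flow is periodic, and $\eta$ has a
$G$--invariant associated metric which is K--contact.
\item {\em Hyperbolic type.} The universal cover $X$ is that of the unit
tangent bundle of a real, complex, quaternionic or octonionic hyperbolic
space. The form $\eta$ is a constant multiple of the Liouville form, and $\g$
is the Lie algebra of isometries of the hyperbolic space.
\item {\em Parabolic type.} The Lie algebra $\g$ has trivial center and
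contains a Reeb element $E$ with $\ad E$ nilpotent.
\end{itemize}
The differential of the Reeb flow is bounded in the first case, grows
exponentially in the second, and is unbounded with polynomial growth in the
third.
\end{ath}

\begin{proof} The last statement shows that the types are disjoint. It is
clear for the first two. In the third case $\ad E$ acts non--trivially on
$\g/\fk$, since otherwise $\xi$ would be Killing, contrary to Lemma
\ref{bas}.3.

If $\g$ has non--zero center, then $M$ is K--contact, and hence of periodic
type by Theorem \ref{kc}. In view of Proposition \ref{nil}, it remains to
consider the case where $\g$ is semisimple.

Let $x\in\g$ be dual to $\l$ for the Killing form, so that $\g_\l$ is the
centralizer of $x$. The nilpotent part of $x$ commutes with $x$ and is
orthogonal to it. It therefore lies in $\fk$, and so vanishes. Hence $x$ is
semisimple, and $\g_\l$ is stable under some Cartan involution. Write
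$\g_\l=\fm\oplus\fp$ for its compact and non--compact parts. Since
$\fp\cap\fk=0$, we have $\dim\fp\le1$.

If $\fp=0$, then $\g_\l$ generates a relatively compact group of symplectic
transformations of $\g/\g_\l\cong\ker\eta_o$. This group preserves a
compatible complex structure, which defines a $G$--invariant associated
metric for which $\xi$ is Killing. Theorem \ref{kc}, applied to the new
metric, shows that $M$ is of periodic type.

If $\dim\fp=1$, then $[\fm,\fp]=0$, so the elliptic elements of $\g_\l$ are
those of $\fm$. This gives $\fk=\fm$. As $x$ lies in $\g_\l$ and is
orthogonal to $\fk$, we get $\fp=\RM x$. Thus $\RM x$ is a Cartan subspace,
and $\g$ has real rank one. A compact ideal of $\g$ would lie in $\fm=\fk$,
so $\g$ is simple. Now $\fm$ is the stabilizer of the tangent vector $x$ to
the symmetric space of $\g$, and $\l$ is a multiple of the Liouville form on
the orbit of this vector. So $M$ is of hyperbolic type.
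\end{proof}

\bigskip

\section{Compact parabolic manifolds}

In this section we classify the universal covers of compact parabolic
manifolds. We begin by constructing the models.

\begin{ede}\label{dat} Let $\fu$ be a nilpotent Lie algebra whose center
$\fz$ has dimension $k\ge2$, and let $L\subset\Aut(\fu)$ be a closed
connected subgroup acting completely reducibly. Extend the elements of
$\fz^*$ by zero on an $L$--invariant complement $\fv$ of $\fz$, and let
$p\in\fz^*$. We call $(\fu,L,p)$ a {\em parabolic datum} if the following
conditions hold:

1. The form $p([\cdot,\cdot])$ is non--degenerate on $\fv$.

2. The orbit $\Sigma:=Lp$ is a hypersurface of $\fz^*$ transverse to the
radial vector field, and the identity component $L_p^0$ of the stabilizer of
$p$ is compact.

3. The algebra $\fu$ has a basis with rational structure constants whose
$\ZM$--span is preserved by a cocompact subgroup $\Delta$ of $L$.
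\end{ede}

Condition 1 says that the simply connected group $U$ with Lie algebra $\fu$
has square integrable representations \cite{mw}. Condition 2 implies that
$\fz^*$ is a prehomogeneous vector space for $\RM^+\times L$.

\smallskip
{\bf Fundamental example.} Let $\theta$ be the left--invariant Maurer--Cartan
form of $U$, and $\tilde\Sigma$ the universal cover of $\Sigma$. On
$U\times\tilde\Sigma$ we consider the 1--form
\begin{equation}\label{mod}
\eta_{(u,q)}:=q(\theta_u).
\end{equation}
It is already defined on $U\times L/L_p^0=(U\rtimes L)/L_p^0$, where it is
invariant under $U\rtimes L$. At the point $(1,p)$ its kernel is
$T_p\Sigma\oplus(\fz\cap\ker p)\oplus\fv$. On this space, $d\eta$ is the
direct sum of $-p([\cdot,\cdot])$ on $\fv$ and of the natural pairing between
the first two summands. That pairing is perfect by transversality, so
condition 1 is precisely the contact condition. Since $L_p^0$ is compact,
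there are invariant associated metrics.

The exponentials of the lattice in condition 3 generate a cocompact lattice
$\G_U$ of $U$ \cite[Thm.~2.12]{ra}. Then $\G_U\rtimes\Delta$ is a cocompact
lattice in the linear group $U\rtimes L$. Dividing by a torsion--free
subgroup of finite index, we obtain a compact locally homogeneous contact
metric manifold.

Its Reeb flow is $(u,q)\mapsto(u\exp(tE_q),q)$, where $E_q\in\fz$ is
determined by $q(E_q)=1$ and $E_q\perp T_q\Sigma$. We claim that $L$ fixes no
non--zero vector of $\fz$. Such a vector would be proportional to $E_p$, and
$\Sigma$ would be open in the affine hyperplane $\{q:q(E_p)=1\}$. Now
$\Sigma$ is closed by (L3), since the open cone $\RM^+\Sigma$ contains
rational points. So $\Sigma$ would be the whole hyperplane. This is absurd,
because the hyperplane has positive dimension and, by complete reducibility,
contains a fixed point of $L$. In particular $E_q$ is not constant. The
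differential of the flow thus grows linearly, and the manifold is of
parabolic type.

\begin{ath}\label{par} A simply connected manifold with a contact form is the
universal cover of a compact locally homogeneous contact metric manifold $M$
of parabolic type if and only if it is isomorphic to $U\times\tilde\Sigma$,
with the form (\ref{mod}), for some parabolic datum. The datum can be chosen
so that the orbits of $\exp\fz$ project to a foliation of a finite cover of
$M$ by finite quotients of a $k$--torus, along which the Reeb flow is linear.
\end{ath}

\begin{proof} One implication is the example above. Conversely, let $M$ be
compact and parabolic. Then $\G$ is cocompact, and (L1) applies by Lemma
\ref{bas}.4.

The group $G$ need not be algebraic, so we work in its algebraic hull. As
$\g$ has trivial center, we identify it with $\ad\g$. Let $H$ be the identity
component of the real Zariski closure of $\Ad G$. Write $H=W\rtimes L$, where
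$W$ is the unipotent radical and $L$ is reductive and contains $\Ad K$
\cite{mo1}. We have
\begin{equation}\label{hull}
[\fh,\fh]=[\g,\g],\qquad[\fh,\fw]\subset\g\cap\fw=\fn,\qquad
\fh\subset\mathfrak{sl}(\g).
\end{equation}

\smallskip
{\it Step 1: the ideal $\fz$.} Let $\fz$ be a minimal non--zero rational
$G$--invariant subspace of $\fn$. By (L2), the image of $W$ in $GL(\fn)$ is
the unipotent radical of the Zariski closure of $\G$, so it is defined over
$\QM$. The $W$--fixed vectors of $\fz$ thus form a non--zero rational
invariant subspace. By minimality, $\fz$ is central in $\fw$.

Put $p:=\l|_\fz$ and $\Sigma:=Gp$. The cone $\RM^+\Sigma$ is open by Lemma
\ref{bas}.2, so it contains a rational point, and $\Sigma$ is closed by (L3).
As $\Sigma$ does not contain $0$, it cannot also be open. Hence it is a
hypersurface transverse to the radial field, and $\fz\cap\g_\l$ is a line. In
other words, {\it $\fz$ contains a Reeb element}. Since $\g$ has trivial
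center, $G$ fixes no non--zero vector of $\fz$. In particular
$k:=\dim\fz\ge2$, for otherwise $\Sigma$ would be a fixed point.

The normal subgroup $Z:=\exp\fz$ acts freely on $X$ and meets $\G$ in a
lattice. Its orbits therefore project to finite quotients of the torus
$Z/(\G\cap Z)$. On the orbit through $aK$, the Reeb flow is the translation
by $t\Ad_aE\in\fz$. This is the foliation in the statement.

\smallskip
{\it Step 2: normalization of $\l$.} Choose an $L$--invariant complement
$\fm$ of $\fz$ in $\fw$, and extend every $q\in\fz^*$ to a form
$\hat q\in\fh^*$ vanishing on $\fl\oplus\fm$. The map $q\mapsto\hat q$ is
$L$--equivariant. We claim that the base point can be moved, without changing
$K$ or $p$, so that $\l=\hat p|_\g$.

The determinant of $G$ on $\fz$ is one, because this holds for the cocompact
subgroup $\G$. So $\Sigma$ carries an invariant volume form, and the
stabilizer $\g_p$ of $p$ is unimodular. It is the orthogonal of $\fz$ for
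$\l([\cdot,\cdot])$, so the stabilizer of $\l|_{\g_p}$ in $\g_p$ is
$\g_\l+\fz=\fk+\fz$. This algebra acts completely reducibly on $\g_p$, since
$[\g_p,\fz]\subset\fz\cap\ker p$, provided that we first divide by the ideal
$\fz_0:=\fz\cap\ker p$ of $\g_p$. More precisely, $\fz/\fz_0$ is central in
$\g_p/\fz_0$, both $\l$ and $\hat p$ descend to this quotient, and the
stabilizer of $\l$ there is $\fk\oplus\fz/\fz_0$. The quotient is still
unimodular, because $\g_p$ has trace zero on $\fz$ and on $\fz/\fz_0$.

The form $\hat p$ is invariant under this stabilizer and agrees with $\l$ on
it. By Lemma \ref{pf}, after moving the base point by an element of $G_p$
which centralizes $K$, we have $\l=\hat p$ on $\g_p$. Then
$\hat p|_\g-\l=\l([z,\cdot])$ for some $z\in\fz$, which we may average over
$K$. Since $\l\circ\Ad_{\exp z}=\l+\l([z,\cdot])$, the claim follows.

\smallskip
{\it Step 3: the stabilizer of $\hat p$.} Let $\omega_q:=\hat q([\cdot,\cdot])$,
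and let $\g^\perp\subset\fh$ be the orthogonal of $\g$ for $\omega_p$. We
show that
\begin{equation}\label{sum}
\fh=\g+\g^\perp\qquad\hbox{and}\qquad\g^\perp=\ker\omega_p.
\end{equation}

By (\ref{hull}), $\fh$ is spanned by $\g$ and by elements $D$ fixed by $K$.
For such a $D$, the form $\l\circ D$ is $K$--invariant and vanishes on $\fk$.
It is therefore equal to $c\l+\l\circ\ad y$, with $c\in\RM$ and $y\in\g$
fixed by $K$. The derivation $D-y$ kills $\fk$ and multiplies $\l$ by $c$.
From its action on the volume form $\l\wedge d\l^n$ of $\g/\fk$ we see that
its trace is $(n+1)c$. So $c=0$ by (\ref{hull}), that is, $D-y\in\g^\perp$.
This proves the first equality. It implies that the orbit $\Sigma$ of the
normal subgroup $\Ad G$ is open in $Hp$, whence $\Sigma=Hp=Lp$.

For the second equality we must show that $\omega_p$ vanishes on $\g^\perp$.
Fix $a,b\in\fh$. By equivariance, for every $q$ in the open cone
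$\RM^+\Sigma$ there are elements $a'\in a+\g$ and $b'\in b+\g$ which are
$\omega_q$--orthogonal to $\g$. The number $\phi(q):=\omega_q(a',b')$ does
not depend on their choice. By Cramer's rule $\phi$ is a rational function of
$q$. It is homogeneous of degree one, and it is $L$--invariant because $L$
acts trivially on $\fh/\g$.

On the other hand, the complexification of a closed real orbit of a reductive
algebraic group is closed \cite{bi}. An invariant polynomial therefore
separates $\Sigma$ from $0$. We can take it to be a homogeneous polynomial
$f$ of degree $d>0$ with $f(p)=1$. Then $\phi^d=\phi(p)^df$, so $\phi$ is a
polynomial, and hence linear. It is thus a $G$--fixed vector of $\fz$, and
vanishes by Step 1. This proves (\ref{sum}).

\smallskip
{\it Step 4: the model.} By (\ref{sum}), $\fj:=\g^\perp\cap\ker\hat p$ is a
subalgebra with $\fh=\g+\fj$ and $\g\cap\fj=\fk$. It contains $\fl_p$, and it
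lies in the stabilizer $\fl_p+\fw$ of $p$. So
$\fj=\fl_p\oplus(\fj\cap\fw)$, and the corresponding connected subgroup $J$
is closed in $H$. The form $\hat p$ defines an invariant contact form on
$H/J$. The normal subgroup $\Ad G$ has an open orbit in $H/J$, so it is
transitive, and $X\to H/J$ is a covering which preserves the contact forms.

We have $\fn\cap\fj=\fn\cap\fk=0$. Let $\fu$ be any complement of
$\fj\cap\fw$ in $\fw$ which contains $\fn$. It is an ideal of $\fh$ by
(\ref{hull}), so
$$H/J=(U\rtimes L)/L_p^0=U\times L/L_p^0.$$
At the point $ul$, the left--invariant form $\hat p$ equals
$\widehat{lp}\,(u^{-1}du)$. Hence $X$ is $U\times\tilde\Sigma$ with the form
(\ref{mod}), where $\fv:=\fm\cap\fu$. As this form is contact, condition 1 of
Definition \ref{dat} holds, and in particular $\fz$ is the center of $\fu$.
We also note that
\begin{equation}\label{cpt}
\fl_p\cap[\fl,\fl]\subset\fj\cap\g=\fk.
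\end{equation}
It remains to choose $\fu$ suitably and to shrink $L$, without changing
$\Sigma$, so that conditions 2 and 3 hold.

\smallskip
{\it Step 5: the rational form of $\fu$.} We use Mostow's algebraic hull (see
\cite[Ch.~IV]{ra}, \cite[\S\S3--4]{bg}). A torsion--free polycyclic group
$\Pi$ is a Zariski dense subgroup of rational points of a linear algebraic
$\QM$--group $\mathbf P$, to which all automorphisms of $\Pi$ extend over
$\QM$. The unipotent radical of $\mathbf P$ contains the nilpotent normal
subgroups of $\Pi$, and its dimension is the Hirsch length of $\Pi$. In any
linear representation, the Zariski closure of $\Pi$ has a unipotent radical
of at most this dimension.

Let $A$ be as in (L1). The quotient of $A/N$ by its maximal compact subgroup
is a vector group on which $G$ acts trivially. So $(\G\cap A)/(\G\cap N)$ maps
with finite kernel onto a lattice in this vector group. Consequently
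$\G\cap A$ has a torsion--free polycyclic characteristic subgroup $\Pi$ of
finite index such that $\G$ acts trivially on $\Pi/(\Pi\cap N)$.

Let $\fw'$ be the real Lie algebra of the unipotent radical of $\mathbf P$.
By (L2), applied to $A$, the Zariski closure of $\Ad\Pi$ has unipotent
radical $W$. The unipotent radical of the Zariski closure of $\Pi$ in
$\mathbf P\times\Aut(\g)$ maps onto those of both projections. By the bound
on its dimension, it is the graph of a homomorphism. We obtain a
$\G$--equivariant surjection $\pi:\fw'\to\fw$. The logarithms of $\Pi\cap N$
span a rational ideal $\fn'$ of $\fw'$, which $\pi$ maps isomorphically onto
$\fn$, and $\G$ acts trivially on $\fw'/\fn'$.

Choose a rational complement $\fu'\supset\fn'$ of $\pi^{-1}(\fj\cap\fw)$, and
take $\fu:=\pi(\fu')\cong\fu'$ in Step 4. Then $\fu$ has a $\G$--invariant
rational form. The group $\G$ is finitely generated, preserves a lattice in
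$\fn$ and acts trivially on $\fu/\fn$. Clearing denominators, we find that it
preserves a lattice of rational vectors in $\fu$.

\smallskip
{\it Step 6: the group $L$.} From now on we replace $H$, $W$ and $L$ by their
images in $\Aut(\fu)$. Let $L_1$ and $\Delta_1$ be the projections of $G$ and
$\G$ to $L$. Passing to a subgroup of finite index of $\G$, we may assume
that its Zariski closure $\mathbf D$ in $\Aut(\fu)$ is connected. This is a
$\QM$--group, with unipotent radical $W$ by (L2). It has a Levi subgroup
$\mathbf D_0$ defined over $\QM$. After transporting the rational form by an
element of $W$, we may assume that $\mathbf D_0$ lies in the Zariski closure
of $L$ \cite{mo1}.

A morphism of $\QM$--groups maps arithmetic subgroups into arithmetic
subgroups. Applied to $\mathbf D\to\mathbf D_0$, this shows that $\Delta_1$
preserves a lattice of rational vectors in $\fu$. Since $\Delta_1$ is
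cocompact in $L_1$, the group $L_1$ is closed. It contains $[L,L]$ and is
transitive on $\Sigma$.

For the same reason, the image of $\Delta_1$ in the torus
$\mathbf D_0/[\mathbf D_0,\mathbf D_0]$ is discrete. By (L2), $\mathbf D_0$
contains the non--compact simple factors of $L$, so the image of $\Delta_1$
in $L/[L,L]$ is discrete too. Let $\tau:L_1\to\RM^e$ be the projection onto
the quotient of $L_1/[L,L]$ by its maximal compact subgroup. Then
$\tau(\Delta_1)$ is a lattice. Choose a subspace $V\subset\RM^e$ which is
spanned by lattice vectors and complementary to $\tau((L_1)_p^0)$, and put
$L':=\tau^{-1}(V)$.

The group $L'$ is closed, connected and normal in $L$, so it acts completely
reducibly. It is transitive on $\Sigma$, and $\Delta_1\cap L'$ is cocompact
in it. Finally, $(L')_p^0$ lies in $\ker\tau$, and hence in
$L_p\cap[L,L]T$, where $T$ is the maximal compact central torus of $L$. The
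latter group is open in a real algebraic group, and by (\ref{cpt}) it is an
extension of a compact group by a compact group. So $(L')_p^0$ is compact,
and $(\fu,L',p)$ is a parabolic datum.
\end{proof}

\noindent{\bf Example.} For $\fu=\fz=\RM^k$ and $L=SO(k)$ we get the unit
tangent bundles of flat tori. One can also take $L=SO^0(k-1,1)$ and a sheet
$\Sigma$ of the two--sheeted hyperboloid. Condition 3 then holds for $k=3$
and $k=4$, where there are rational quadratic forms of this signature which
do not represent zero.

\noindent{\bf Example.} Let $\fu=\fz=\mathbb F\otimes_\QM\RM$ for a number
field $\mathbb F\ne\QM$, and let $L$ be the identity component of the group
of elements of norm one. Condition 3 is Dirichlet's unit theorem. Contact
manifolds of this kind were used by Massot, Niederkr\"uger and Wendl
\cite{mnw}.

\noindent{\bf Example.} Let $\fu$ be the three--dimensional Heisenberg
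algebra over $\mathbb F\otimes_\QM\RM$. The group $L$ of the previous example
acts by $(x,y,z)\mapsto(lx,y,lz)$, which gives a datum with $\fv\ne0$.
Another one is the quaternionic Heisenberg algebra with $L=Sp(1)$.

\noindent{\bf Remark.} Compactness is needed in Theorem \ref{par}. The
contact Lie group $SL_2(\RM)\ltimes\RM^2$ has the lattice
$SL_2(\ZM)\ltimes\ZM^2$. Since $SL_2(\RM)$ is transitive on the non--zero
linear forms on $\RM^2$, Lemma \ref{bas}.2 shows that its Reeb element does
not lie in the nilradical. We do not give normal forms for non--compact
parabolic manifolds. Nor do we list the parabolic data, or the groups $F$ of
Theorem \ref{kc}, in arbitrary dimension; for $F$ this would include listing
all rational symplectic nilpotent Lie algebras.

\bigskip

\section{Manifolds of dimension three and five}

\begin{ath} Let $M$ be a compact locally homogeneous contact metric manifold
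of dimension five whose Reeb flow is not periodic. Up to a constant factor in
the contact form, its universal cover is either the unit tangent bundle of
real hyperbolic 3--space, or $\RM^3\times\tilde\Sigma$ with the form
$\sum q_i\,dz_i$, where $\Sigma$ is a component of one of the surfaces
$$q_1^2+q_2^2+q_3^2=1,\quad q_1^2-q_2^2-q_3^2=1,\quad q_1q_2q_3=1,\quad
q_1(q_2^2+q_3^2)=1.$$
All five cases occur.
\end{ath}

\begin{proof} The hyperbolic type gives the first case. Consider a parabolic
datum, and let $\dim\fv=2m$, so that $n=k+m-1$. By condition 3, $L$ has
determinant one on $\fu/\fz$. The Pfaffian of $q([\cdot,\cdot])$ on $\fv$ is
therefore a non--zero $L$--invariant polynomial of degree $m$ on $\fz^*$. As
$L$ fixes no non--zero vector of $\fz$, we have $m\ne1$. For $n=2$ this
forces $k=3$ and $m=0$.

So $L\subset SL_3(\RM)$ is completely reducible, has no non--zero fixed
vector, and has two--dimensional orbits on an open set. If $L$ is
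irreducible, it is $SO(3)$ or $SO^0(2,1)$, and the compactness of $L_p^0$
leaves the first two surfaces. If $L$ is reducible, it lies in a copy of
$GL_2^+(\RM)$. It cannot be $SL_2(\RM)$, which has a fixed vector, nor
$GL_2^+(\RM)$, whose generic orbits are open. So $L$ is abelian of dimension
two, that is, the identity component of one of the two Cartan subgroups of
$SL_3(\RM)$. This gives the last two surfaces.

The four surfaces are realized by the examples of Section 6, the last two by
cubic fields with three real places and with one real place respectively.
\end{proof}

\noindent{\bf Remark.} For $n=1$ the same argument gives $k=2$ and $m=0$, so
that $\Sigma$ is a circle or a branch of a hyperbola. Together with the
hyperbolic type, we recover the non--periodic structures on
$\widetilde E(2)$, $E(1,1)$ and $\widetilde{SL}_2(\RM)$ in Perrone's list
\cite{pe}.

\bigskip

\end{document}
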